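# Bertini's theorem fails for terminal singularities in every positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every characteristic $p>0$ we construct a projective terminal variety whose general hyperplane section, in any embedding, is not log canonical. Thus Bertini's theorem fails for terminal, canonical, klt and log canonical singularities, which answers a question of Sato. We also construct klt threefold counterexamples for $p=2,3$, settling the remaining cases of a question of Sato and Takagi. In the positive direction, we prove that Tanaka's substitute for Bertini's theorem holds up to dimension four with no resolution hypothesis, over any field and in mixed characteristic.

## 1. Introduction

In characteristic zero, a general hyperplane section of a terminal, canonical, klt or log canonical (lc) variety has singularities of the same kind [Re]. The proof applies Bertini's theorem to a free linear system on a resolution, and this step fails in characteristic $p$. Tanaka [Ta] found a substitute: given a log resolution, a semiample divisor is $\mathbb Q$-linearly equivalent to a *fractional* divisor that can be added to the boundary without losing log canonicity. The underlying question remained.

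**Question** ([Sa, Question 1.1]; for threefolds, [ST, Question 1.1]). Let $X\subset\mathbb P^N_k$ be a quasi-projective variety over an algebraically closed field of characteristic $p>0$. If $X$ is lc (resp. klt, canonical, terminal), is the same true of a general hyperplane section?

### Previous results

- For threefolds, Sato and Takagi [ST] answered yes in the terminal and canonical cases for all $p$, and in the klt case for $p>5$. Sato [Sa] answered yes in the klt and lc cases for $p>3$.
- Schwede and Zhang [SZ] proved Bertini theorems for $F$-pure and strongly $F$-regular singularities in all dimensions.
- Bertini theorems fail for weak normality [CGM], $F$-injectivity [SZ], test ideals [By] and $F$-rationality [PS]. To my knowledge, no counterexample to any case of the Question was known.
- Tanaka's theorem was extended by Das [Da], and then to arbitrary fields by Lee [Le]. These results assume a log resolution, so they are unconditional only up to dimension three.

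### New results

Call a smooth closed curve $Z$ in a normal $\mathbb Q$-Gorenstein variety $X$ **bad** if the following hold for every closed point $o\in Z$ and every effective Cartier divisor $H$ through $o$:

1. the pair $(X,H)$ is not lc at $o$;
2. if $H$ meets $Z$ transversally at $o$, then $H$ itself is not lc at $o$.

In any embedding of $X$, a general hyperplane meets $Z$ transversally at some point. So a bad curve makes the general hyperplane section non-lc in *every* embedding.

**Theorem A.** *Let $k$ be algebraically closed of characteristic $p>0$. There are $k$-varieties $X$ of each of the following kinds that contain a bad curve $Z$ and are smooth outside $Z$.*

*(a) For every $p$ and every integer $M\ge2$: a projective, locally factorial, terminal variety with hypersurface singularities, such that every divisor over $X$ with centre in $Z$ has log discrepancy at least $M$.*

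*(b) A canonical affine hypersurface of dimension $d$, for every $d\ge4$ if $p\le5$, and for every $d\ge 7+\log_2\log_2p$ in general.*

*(c) An affine klt threefold if $p=2$ or $3$, namely*
$$\{y^2+tx^2+z^3=0\}/\mu_7\quad(p=2),\qquad \{y^3+tx^3+z^2=0\}/\mu_5\quad(p=3).$$
*The groups act on $(t,x,y,z)$ with weights $(0,3,3,2)$ and $(0,2,2,3)$ respectively.*

*(d) An affine klt fourfold if $p=7$ or $11$.*

All these varieties are Cohen–Macaulay, so their general hyperplane sections are normal with isolated singularities. Theorem A and the results of [ST, Sa] give the following.

**Corollary B.**

1. *In every positive characteristic, all four cases of the Question have a negative answer.*
2. *Bertini's theorem holds for klt threefolds, and for lc threefolds, if and only if $p>3$.*
3. *For $p\le5$, the least dimension in which it fails for canonical singularities is four.*
4. *In every positive characteristic, it fails for pseudo-rational singularities.*

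The last item holds because a normal Gorenstein variety is pseudo-rational exactly when it is canonical.

On the variety in (a), every ample effective divisor meets $Z$. Hence there is **no** ample effective integral divisor $H$ with $(X,H)$ lc. The fractional coefficients in Tanaka's theorem are therefore unavoidable, even for very ample divisors on terminal varieties. With fractional coefficients we can go beyond the known range.

**Theorem C.** *Let $R$ be an excellent local ring with a dualizing complex, for example a field or $\mathbb Z_p$. Let $(X,\Delta)$ be an lc pair with $X$ proper over $R$. Let $D$ be a semiample $\mathbb K$-Cartier $\mathbb K$-divisor, where $\mathbb K\in\{\mathbb Q,\mathbb R\}$. Assume either that $\dim X\le4$, or that $(X,\Delta)$ has a log resolution near all but finitely many closed points.*

*Then for every $\eta>0$ there is an effective $D'\sim_{\mathbb K}D$ such that*
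$$\operatorname{ord}_E D'\le\eta\,A_{X,\Delta}(E)$$
*for every prime divisor $E$ over $X$. In particular, for $\eta<1$ the pair $(X,\Delta+D')$ is lc, and it is klt if $(X,\Delta)$ is.*

I do not remove the resolution hypothesis in dimension five and above. I also do not determine the least dimension of a terminal counterexample.

### The mechanism

Let $q$ be a power of $p$. The surface $y^q+tx^q=0$ in $\mathbb A^3$ has log canonical threshold $2/q$, because blowing up the $t$-axis is a log resolution. On a plane transversal to that axis, the equation becomes a $q$-th power plus terms of order at least $q+1$. The threshold drops to at most $1/q+1/(q+1)$. We add variables so that this small drop crosses the boundary between canonical and non-lc singularities.

For $q=2$ this surface is the inseparable pinch point, familiar from the failure of Bertini's theorem for weak normality. Related phenomena appear in [HIS], and in Sato's klt surface singularities that are not geometrically klt [Sa].

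**Conventions.** We follow [Ko]. In particular, lc varieties are normal. We write $A_{X,\Delta}(E)$ for the log discrepancy, which is one plus the discrepancy. For $v=c\operatorname{ord}_E$ we put $A(v)=cA(E)$. In Sections 2 and 3, $k$ is algebraically closed of characteristic $p$.

## 2. Two discrepancy estimates

Fix a power $q>1$ of $p$ and integers $a_1,\dots,a_n\ge2$ prime to $p$, with $n\ge1$. Put $b=\max a_i$ and
$$F=y^q+tx^q+\sum_{i=1}^n z_i^{a_i},\qquad \varepsilon=\frac2q+\sum_i\frac1{a_i}-1.$$
For an integer $j\ge1$ put
$$\varphi(j)=2\Big\lceil \frac jq\Big\rceil+\sum_i\Big\lceil \frac j{a_i}\Big\rceil-j.$$
This is an integer, and $\varphi(j)\ge\varepsilon j$.

Let $I=(x,y,z_1,\dots,z_n)\subset k[t,x,y,z_1,\dots,z_n]$, and let $Z$ be its zero locus, the $t$-axis. A **model** is a hypersurface
$$V=\{F+G=0\}\subset\mathbb A^{n+3},\qquad G\in I^\ell,\quad \ell>\max(q,b),$$
that is smooth outside $Z$. The choice $G=0$ gives a model: if $F$, $\partial_tF$ and all $\partial_{z_i}F$ vanish at a point, then $x=z_i=y=0$ there.

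A model is Gorenstein of dimension $n+2$. It is normal, since $Z$ has codimension $n+1\ge2$. We discard any connected components not containing $Z$.

For $\alpha\in k$, the change of coordinates
$$t'=t-\alpha^q,\qquad y'=y+\alpha x \tag{1}$$
preserves $I$ and the form of $F$. So any closed point of $Z$ can be moved to the origin.

### The lower bound

**Proposition 2.1.** *If $E$ is a prime divisor over a model $V$ with centre contained in $Z$, then $A_V(E)\ge\varphi(j)$ for some $j\ge1$. In particular, $V$ is canonical if $\varepsilon>0$.*

*Proof.* Let $v=\operatorname{ord}_E$ and $\Phi=F+G$. No coordinate divides $\Phi$, so all coordinates are nonzero on $V$. By (1) we may assume $v(t)=0$.

Let $j$ be the least value of $v$ on the monomials $y^q$, $tx^q$, $z_i^{a_i}$. Then
$$1\le j\le\max(q,b)\,v(I)<v(I^\ell).$$
Since $\Phi=0$ on $V$, at least two of these monomials have value $j$. One of the two is $tx^q$ or some $z_i^{a_i}$. Put $w=t$ or $w=z_i$ accordingly.

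Now $w\,\partial_wF$ is a nonzero constant multiple of that monomial, and $w\,\partial_wG\in I^\ell$. Hence $v(w\,\partial_w\Phi)=j$.

The sheaf $\omega_V$ is generated by the Poincaré residue
$$\omega=\pm\frac{\bigwedge_{u\ne w}du}{\partial_w\Phi}=\pm\frac{t\,x\,y\,z_1\cdots z_n}{w\,\partial_w\Phi}\ \bigwedge_{u\ne w}\frac{du}u,$$
where $u$ runs over the coordinates. A wedge product of forms $du/u$ has at most a simple pole along $E$. Therefore
$$A_V(E)=1+\operatorname{ord}_E\omega\ \ge\ v(x)+v(y)+\sum_i v(z_i)-j .$$
The values $v(x),v(y)$ are integers at least $j/q$, and $v(z_i)$ is an integer at least $j/a_i$. So the right side is at least $\varphi(j)$.

If $\varepsilon>0$, then $\varphi(j)\ge1$. As $V$ is smooth outside $Z$, it is canonical. ∎

### The upper bound

The next lemma is the usual weighted blow-up computation (cf. [Re]). We include a proof valid in any characteristic. Given positive weights on the variables, the *weight* of a power series is the least weight of its monomials. Its *leading form* is the sum of its terms of that weight.

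**Lemma 2.2.** *Let $u_1,\dots,u_m$ be local coordinates at a closed point $o$ of a smooth variety $Y$, with positive rational weights $w_i$. Let $W=\{f=0\}\ni o$ be normal at $o$. Suppose the leading form $f_0$ of $f$ has weight $d$, is irreducible, and is not a scalar multiple of a coordinate. Then there is a divisorial valuation $v$ over $W$, centred at $o$, with*
$$v(u_i)=w_i,\qquad A_W(v)=\sum_i w_i-d .$$

*Proof.* Rescale so that $(w_i)$ is a primitive integer vector, and complete it to a basis of $\mathbb Z^m$. This gives a morphism
$$U=\mathbb A^1_r\times\mathbb G_m^{m-1}\to\mathbb A^m,\qquad u_i=r^{w_i}\chi_i,$$
where the $\chi_i$ are characters of $\mathbb G_m^{m-1}$. It maps $\{r\ne0\}$ isomorphically onto the torus of $\mathbb A^m$. The form $du_1\wedge\dots\wedge du_m$ vanishes to order $\sum w_i-1$ along $\{r=0\}$.

Shrink $Y$ so that $Y\to\mathbb A^m$ is étale and $o$ is the only preimage of the origin. On $U\times_{\mathbb A^m}Y$ we have $f=r^d\tilde f$, with $\tilde f|_{r=0}=f_0(\chi_1,\dots,\chi_m)$. By the assumption on $f_0$, this restriction defines a nonempty integral hypersurface $E\subset\mathbb G_m^{m-1}$.

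Thus $r,\tilde f$ are regular parameters at the generic point of $E$. Near that point, $\{\tilde f=0\}$ is smooth and birational to $W$, and $E$ is a divisor on it with uniformizer $r$. So $\operatorname{ord}_Eu_i=w_i$. By adjunction, the discrepancy of $E$ is $\sum w_i-1-d$. ∎

For a rational number $0<\tau<1$, define the **$\tau$-weights** by
$$\operatorname{wt}t=\tau,\qquad \operatorname{wt}x=\frac{1-\tau}q,\qquad \operatorname{wt}y=\frac1q,\qquad \operatorname{wt}z_i=\frac1{a_i}.$$
Then $F$ is homogeneous of weight $1$.

**Proposition 2.3.** *Let $V$ be a model and $o$ the origin. Suppose $q\varepsilon<\tau$ and $\operatorname{wt}G>1$. Let $H$ be an effective Cartier divisor on $V$, defined near $o$ by a function $h\in\mathcal O_{\mathbb A^{n+3},o}$ of weight at least $\tau$. Then $(V,H)$ is not lc at $o$. If moreover $\partial_th(o)\ne0$, then $H$ is not lc at $o$.*

*Proof.* The polynomial $F_1=y^q+\sum z_i^{a_i}$ is irreducible, because $\sum z_i^{a_i}$ is not a $p$-th power. It follows that every homogeneous polynomial of weight $1$ congruent to $F_1$ modulo $x$ is irreducible. Indeed, nonconstant factors would be homogeneous of positive weight, and setting $x=0$ would factor $F_1$.

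In particular, Lemma 2.2 applies to $V$, whose equation has leading form $F$. It gives a valuation $v$ with
$$A_V(v)=\tau+\varepsilon-\frac\tau q<\tau\le v(h).$$
So $(V,H)$ is not lc at $o$.

Suppose now that $\partial_th(o)\neq0$. Then $Y=\{h=0\}\subset\mathbb A^{n+3}$ is smooth at $o$, with local coordinates $x,y,z_i$. Write $h=t\cdot(\text{unit})+h|_{t=0}$. This shows that $t|_Y$, as a power series in $x,y,z_i$, has weight at least $\tau$.

The equation of $H$ in $Y$ therefore has leading form $F_1+\lambda x^q$, where $\lambda$ is zero or homogeneous of weight $\tau$. This form is irreducible by the first paragraph. If $H$ is not normal at $o$, it is not lc. If it is normal, Lemma 2.2 gives a valuation $v'$ with
$$A_H(v')=\frac{1-\tau}q+\frac1q+\sum_i\frac1{a_i}-1=\varepsilon-\frac\tau q<0.\qquad∎$$

**Corollary 2.4.** *Suppose that*
$$b>q\qquad\text{and}\qquad 0<\varepsilon<\frac1{qb}. \tag{2}$$
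*Then every model $V$ is canonical, and $Z\subset V$ is a bad curve.*

*Proof.* Proposition 2.1 shows that $V$ is canonical. Move a given point of $Z$ to the origin by (1), and take $\tau=1/b$. Then $q\varepsilon<\tau$.

Since $b\ge q+1$, every coordinate has weight at least $1/b$. So $\operatorname{wt}G\ge\ell/b>1$, and every function vanishing at $o$ has weight at least $\tau$. Transversality to $Z$ means that $\partial_th(o)\ne0$. Now apply Proposition 2.3. ∎

## 3. Proof of Theorem A

### 3.1. Canonical hypersurfaces: part (b)

Take $G=0$. Put $q=4$ if $p=2$, and $q=p$ otherwise. It suffices to satisfy (2) with $n=d-2$. For $d=4$ we use the following equations.

| $p$ | $F$ | $\varepsilon$ | $1/(qb)$ |
|---|---|---|---|
| 2 | $y^4+tx^4+z_1^3+z_2^5$ | $1/30$ | $1/20$ |
| 3 | $y^3+tx^3+z_1^4+z_2^{11}$ | $1/132$ | $1/33$ |
| 5 | $y^5+tx^5+z_1^2+z_2^9$ | $1/90$ | $1/45$ |

In general we choose the exponents greedily. Put $r_0=1-2/q$. Let $a_i$ be the least integer prime to $p$ that exceeds $1/r_{i-1}$, and put $r_i=r_{i-1}-1/a_i>0$. Note that $2\le a_i\le 1/r_{i-1}+2$.

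*Claim.* If $r_m<1/(2q)$, there is an exponent $a_{m+1}$ such that $a_1,\dots,a_{m+1}$ satisfy (2).

The open interval from $(1-1/q)/r_m$ to $1/r_m$ has length greater than $2$. So it contains an integer $b$ prime to $p$. Put $a_{m+1}=b$. Then
$$0<\varepsilon=\frac1b-r_m<\frac1{qb},\qquad b>2q-2\ge\max(q,4).$$
It remains to check that $b$ is the largest exponent. If $i\le m$ and $a_i\ge5$, then
$$r_m\le r_i\le\frac1{a_i-2}-\frac1{a_i}=\frac2{a_i(a_i-2)}.$$
Hence $b>2/(3r_m)\ge a_i(a_i-2)/3\ge a_i$. This proves the claim.

The resulting hypersurface has dimension $m+3$. For $p=2,3,5$ one finds $r_2=1/42,\ 1/156,\ 1/110$ respectively. So the claim applies for all $m\ge2$, which gives all $d\ge5$.

For general $p$, the numbers $\rho_i=2r_i$ satisfy $\rho_0<2$ and $\rho_i\le\rho_{i-1}^2/(1+\rho_{i-1})$. Thus $\rho_1<4/3$, $\rho_2<16/21$ and $\rho_4<1/2$. Therefore $\rho_m<2^{-2^{m-4}}$ for $m\ge4$. For $p\ge7$ the claim thus applies whenever $m\ge4+\log_2\log_2p$. This proves (b).

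### 3.2. Quotients: parts (c) and (d)

Take $G=0$ and suppose $0<q\varepsilon<\tau<1$. Let $N\ne p$ be a prime. Let $\mu_N$ act diagonally on $\mathbb A^{n+3}$ so that:

- $t$ is invariant, and all other coordinates have nonzero weight modulo $N$;
- $x$ and $y$ have the same weight, and $F$ is semi-invariant;
- every nonconstant invariant monomial in $x,y,z_i$ has $\tau$-weight at least $\tau$.

We claim that $X=V/\mu_N$ is klt and that the image of $Z$ is a bad curve.

The action is free outside $Z$. So $\pi\colon V\to X$ is étale outside $Z$, and $X$ is smooth outside $\pi(Z)\cong Z$. For a Galois cover of degree prime to $p$ that is étale in codimension one, a pair is klt (resp. lc) if and only if its pullback is [Ko, Corollary 2.43]. By Proposition 2.1, $X$ is therefore klt.

The change of coordinates (1) commutes with the action, so it suffices to consider a Cartier divisor $H\subset X$ through $\pi(o)$. Near $o$, the divisor $\pi^*H$ is defined by an invariant polynomial $h$ without constant term. Each monomial of $h$ is divisible by $t$ or is a nonconstant invariant monomial in $x,y,z_i$. So $\operatorname{wt}h\ge\tau$. By Proposition 2.3, $(V,\pi^*H)$ is not lc, and hence neither is $(X,H)$.

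Suppose that $H$ is transversal to $\pi(Z)$ and lc at $\pi(o)$. Near $o$, the cover $\pi^*H\to H$ is étale outside $o$, and $\pi^*H$ is Cohen–Macaulay of dimension at least two. So $\pi^*H$ is normal, and it is lc by the same result on covers. This contradicts Proposition 2.3 and proves the claim.

It remains to choose the data. For a monomial, let $m$ be its total degree in $x,y$, and let $l$ be its degree in $z$.

**The case $p=2$.** Here $F=y^2+tx^2+z^3$ and $q\varepsilon=2/3$. Take $\tau=5/7$. A monomial has $\tau$-weight at least $m/7+l/3$, and it is invariant exactly when $7\mid 3m+2l$. For a nonconstant invariant monomial, $l=0,1,2$ force $m\ge7,4,1$ respectively. In these cases, and when $l\ge3$, the weight is at least $5/7$.

**The case $p=3$.** Here $F=y^3+tx^3+z^2$ and $q\varepsilon=1/2$. Take $\tau=4/7$. A monomial has $\tau$-weight at least $m/7+l/2$, and it is invariant exactly when $5\mid2m+3l$. Now $l=0,1$ force $m\ge5,1$ respectively. In these cases, and when $l\ge2$, the weight is at least $4/7$.

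**The cases $p=7,11$.** Take $F=y^p+tx^p+z_1^2+z_2^3$. Then $q\varepsilon=2-p/6\in(0,1)$. Fix a rational $\tau\in(q\varepsilon,1)$. For a large prime $N$, let $\mu_N$ act on $(x,y,z_1,z_2)$ with weights $(6,6,3p,2p)$. A nonconstant invariant monomial has degree at least $N/(3p)$. So its $\tau$-weight is at least $\tau$ once $N$ is large.

This proves (c) and (d).

### 3.3. Projective terminal varieties: part (a)

We first choose exponents that make all the log discrepancies large.

**Lemma 3.1.** *Let $q\ge3$ be a power of $p$, and let $M\geq2$ be an integer. There are exponents $a_i$ prime to $p$, with $n\ge3$, such that (2) holds and $\varphi(j)\ge M$ for all $j\ge1$.*

*Proof.* Choose integers $\alpha,\beta,c$ prime to $p$, with $\alpha,\beta$ coprime and
$$(2M+1)q\le\alpha<\beta,\qquad c\ge3(2M+1).$$
Choose an integer $\kappa\equiv2c\alpha\beta\pmod q$ with $2Mq\le\kappa<(2M+1)q$. Then
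$$S=\frac{(q-2)c\alpha\beta+\kappa}q$$
is an integer, and $S\ge c\alpha\beta/3\ge(2M+1)\alpha\beta$.

Every integer at least $\alpha\beta$ is a nonnegative integer combination of $\alpha$ and $\beta$. Applying this to $S-2M\alpha\beta$, we can write
$$S=m_1\beta+m_2\alpha,\qquad m_1\ge M\alpha,\quad m_2\ge M\beta .$$
Take $m_1$ exponents equal to $c\alpha$ and $m_2$ exponents equal to $b=c\beta$. Then
$$\varepsilon=\frac{\kappa}{qc\alpha\beta}.$$
Since $0<\kappa<\alpha$, condition (2) holds.

Now let $j\ge1$ and $i=\lceil j/c\rceil$. We have $\lceil j/(c\alpha)\rceil=\lceil i/\alpha\rceil$ and $j/(c\alpha)\le i/\alpha$, and likewise for $\beta$. Hence
$$\varphi(j)\ \ge\ \varepsilon j+m_1\Big(\Big\lceil\frac i\alpha\Big\rceil-\frac i\alpha\Big)+m_2\Big(\Big\lceil\frac i\beta\Big\rceil-\frac i\beta\Big).$$
All three terms are nonnegative. If $\alpha\nmid i$, the second term is at least $m_1/\alpha\ge M$. If $\beta\nmid i$, the third term is at least $M$. Otherwise $i\ge\alpha\beta$, so $j>c(\alpha\beta-1)\ge c\alpha\beta/2$, and the first term is at least $\kappa/(2q)\ge M$. ∎

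Fix such $q$ and $a_i$. We construct a projective variety that is locally a model along a complete curve.

Choose $e\ge1$ such that $\delta=qe-1$ is divisible by every $a_i$. This is possible because the $a_i$ are prime to $p$. Put $e_i=\delta/a_i$, and fix $\ell>\delta$. Note that $\delta\ge b>q$.

Let $P$ be the $\mathbb P^{n+2}$-bundle over $\mathbb P^1$ with base coordinates $s_0,s_1$ and fibre coordinates $u,x,y,z_i$, of bidegrees
$$\deg s_0=\deg s_1=(1,0),\quad \deg u=(0,1),\quad \deg x=\deg y=(-e,1),\quad \deg z_i=(-e_i,1).$$
It is smooth and projective. Let $Z\cong\mathbb P^1$ be the section $x=y=z_1=\dots=z_n=0$. The form
$$\overline F=u^{\ell+1-q}(s_0y^q+s_1x^q)+\sum_iu^{\ell+1-a_i}z_i^{a_i}$$
has bidegree $(-\delta,\ell+1)$. Let $L$ be the space of forms of this bidegree that lie in $(x,y,z_1,\dots,z_n)^\ell$.

We claim that $\{\overline F+G=0\}$ is smooth outside $Z$ for general $G\in L$. The complement of $Z$ is covered by the affine spaces $\{s_j=w=1\}$, with $j\in\{0,1\}$ and $w\in\{x,y,z_i\}$.

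Let $w'$ be any fibre coordinate. The first degree of $w^\ell w'$ is at most $-\ell<-\delta$. So $L$ contains the product of $w^\ell w'$ with every form in $s_0,s_1$ of a certain positive degree. Consequently, the restriction of $L$ to each of these affine spaces contains $1$ and all coordinate functions. The linear system $k\overline F+L$ therefore embeds each chart, and the classical Bertini theorem proves the claim.

For such a $G$, let $X$ be the connected component of $\{\overline F+G=0\}$ containing $Z$. In the chart $s_0=u=1$ it is a model, with $t=s_1$. In the chart $s_1=u=1$ it is a model with $t=s_0$ and with $x,y$ interchanged. These two charts cover $Z$.

By Corollary 2.4, $Z$ is a bad curve. By Proposition 2.1 and Lemma 3.1, every divisor with centre in $Z$ has log discrepancy at least $M\ge2$. Since $X$ is smooth elsewhere, it is terminal. Finally, $X$ is a local complete intersection that is regular in codimension three, so it is locally factorial [SGA2, XI, Corollaire 3.14]. This completes the proof of Theorem A. ∎

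## 4. Proof of Theorem C

As in [Ta], we average many divisors, few of which pass through any given point. Two elementary estimates replace the theory of $F$-singularities. Because the estimates are local, local resolutions suffice. The *order* of an element of a local ring means its order with respect to the maximal ideal.

**Lemma 4.1.** *Let $Y=\operatorname{Spec}O$, with $O$ an excellent regular local ring. Let $x_1,\dots,x_r$ be part of a regular system of parameters, where $r\ge0$, and put $B=\operatorname{div}(x_1\cdots x_r)$. Suppose that $g\in O$ has order at most $\mu<\infty$ in $\overline O=O/(x_1,\dots,x_r)$. Then every prime divisor $E$ over $Y$ centred at the closed point satisfies*
$$\operatorname{ord}_Eg\le\mu\,A_{Y,B}(E).$$

*Proof.* Passing to $O[T]_{\mathfrak mO[T]}$, we may assume that the residue field is infinite. We use induction on the positive integer $A_Y(E)$. This integer strictly decreases under each blow-up below.

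Since $A_{Y,B}(E)\ge0$, we may assume that $g$ is not a unit. Then $\dim\overline O>0$. Choose general regular parameters $y,y_2,\dots,y_s$ of $\overline O$. The order of $g$ in $\overline O$ is unchanged modulo $y_2,\dots,y_s$. Adding lifts of $y_2,\dots,y_s$ to the $x_i$ only decreases $A_{Y,B}(E)$. So we may assume that $\overline O$ is a discrete valuation ring with uniformizer $y$.

*Case $r=0$.* Then $\operatorname{ord}_E$ is the valuation of $O$, and $A_{Y,B}(E)=1$. The claim is clear.

*Case $r\ge2$.* Let $Y'\to Y$ be the blow-up of $(x_1,x_2)$, and let $B'$ be the reduced total transform of $B$. Then $A_{Y',B'}(E)=A_{Y,B}(E)$. The intersection of the components of $B'$ through the centre of $E$ is smooth over $\operatorname{Spec}\overline O$. So $y$ has order one on it at the generic point of that centre, and $g$ has order at most $\mu$. Apply the inductive hypothesis.

*Case $r=1$.* Let $Y'\to Y$ be the blow-up of the closed point, with exceptional curve $C$, and let $B'$ be the strict transform of $B$. Again $A_{Y',B'}(E)=A_{Y,B}(E)$. If the centre of $E$ is $B'\cap C$, apply the inductive hypothesis to $(Y',B')$, using $B'\cong B$.

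Otherwise write $g=f^\nu g'$ near the centre, where $f$ defines $C$ and $\nu\le\mu$ is the order of $g$ in $O$. The restriction $g'|_C$ is given by a nonzero binary form of degree $\nu$, so it has order at most $\nu$. The inductive hypothesis for $(Y',C)$ gives
$$\operatorname{ord}_Eg\le\nu\operatorname{ord}_Ef+\nu A_{Y',C}(E)=\nu A_{Y'}(E)=\nu A_{Y,B}(E).\qquad∎$$

**Lemma 4.2.** *Let $W$ be a variety over a field $k$, with a morphism $W\to\mathbb P^r_k$. There is a constant $C$ with the following property. If a form of degree $d$ does not vanish identically on $W$, its pullback has order at most $Cd$ at every closed point of $W$.*

*Proof.* Each reduced irreducible component of $W_{\bar k}$ surjects onto $W$, and orders do not decrease under pullback. So we may assume $k=\bar k$. Using a finite open cover, we may also assume that $W\subset\mathbb A^m$ maps to a standard affine chart of $\mathbb P^r$ by polynomials of degree at most $e$.

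The pullback $g$ is then the restriction of a polynomial of degree at most $ed$. The order of $g$ at a point is at most the multiplicity of the cycle $\operatorname{div}_W(g)$ there. That multiplicity is at most the degree of the cycle, which is at most $ed\deg W$ by Bézout's theorem. ∎

*Proof of Theorem C.* Let $k$ be the residue field of $R$.

**Step 1: local resolutions.** Suppose $\dim X\le4$. The set $T$ of points of $X$ having no neighbourhood with a log resolution is closed.

Let $x$ be a point with $\dim\mathcal O_{X,x}\le3$. Excellent pairs of dimension at most three have log resolutions, by Cossart–Piltant [CP] and Cossart–Jannsen–Saito [CJS]. Spread out a log resolution over $\operatorname{Spec}\mathcal O_{X,x}$ to a proper birational morphism over a neighbourhood of $x$. Regularity and the simple normal crossing (snc) condition are open by excellence. By properness, they hold over a smaller neighbourhood of $x$. Hence $x\notin T$.

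So $T$ consists of closed points and is finite. The first hypothesis of the theorem therefore implies the second.

Choose a finite set $\Sigma$ of closed points, finitely many open sets $U_i$ containing all other closed points, and log resolutions $Y_i\to U_i$. Let $B_i$ be a reduced snc divisor on $Y_i$ supporting the crepant pullback of $\Delta$. Since $(X,\Delta)$ is lc,
$$A_{Y_i,B_i}(E)\le A_{X,\Delta}(E) \tag{3}$$
for all $E$ over $U_i$.

**Step 2: the divisor.** The class of $D$ is a positive $\mathbb K$-linear combination of base point free Cartier divisors. As $\eta$ is arbitrary, we may assume that $\mathcal O_X(D)=f^*\mathcal O(1)$ for a morphism $f\colon X\to\mathbb P^r_R$.

Consider the finitely many strata $S$ of the pairs $(Y_i,B_i)$, including the $Y_i$ themselves. Let $\mathcal W$ be the finite set of reduced irreducible components of their special fibres $S\times_Rk$. Take a constant $C$ that works in Lemma 4.2 for every $W\in\mathcal W$. Fix a positive integer $m\ge rC/\eta$.

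By graded prime avoidance, which is valid over finite fields as well, we can successively choose forms $g_1,\dots,g_m$ of positive degree on $\mathbb P^r_k$ such that:

- no $g_j$ vanishes at a point of $f(\Sigma)$, or identically on any $W\in\mathcal W$;
- no $g_j$ vanishes identically on an irreducible component of an intersection of earlier hypersurfaces $\{g_i=0\}$.

At most $r$ of these forms vanish at any one point. Replacing them by powers, we may assume that they have a common degree $d$. Lift them to forms over $R$, and put
$$s=f^*(g_1\cdots g_m),\qquad D'=\frac1{md}\operatorname{div}(s)\sim_{\mathbb Q}D.$$

Let $y$ be a closed point of the special fibre of a stratum $S$, and let $W\in\mathcal W$ be a component of that fibre through $y$. The order of $g_j$ on $S$ at $y$ is at most its order on $W$. Orders add on the regular scheme $S$, so
$$\operatorname{ord}_y(s|_S)\le rCd. \tag{4}$$

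**Step 3: the estimate.** Let $E$ be a prime divisor over $X$, and choose a closed point $x$ of its centre. Since $X$ is proper over $R$, the point $x$ lies in the special fibre. If $x\in\Sigma$, then $\operatorname{ord}_ED'=0$ and there is nothing to prove.

Otherwise $x\in U_i$ for some $i$. Let $\xi$ be the generic point of the centre of $E$ on $Y_i$, and let $S$ be the smallest stratum containing $\xi$. By properness, $\xi$ specializes to a closed point $y$ over $x$.

In a regular local ring, order does not increase under localization [Na, (38.3)]. So (4) gives $\operatorname{ord}_\xi(s|_S)\le rCd$. Lemma 4.1 at $\xi$, together with (3), gives
$$\operatorname{ord}_ED'\le\frac{rCd}{md}\,A_{Y_i,B_i}(E)\le\eta\,A_{X,\Delta}(E).\qquad∎$$
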